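\documentclass[reqno]{amsart}

\usepackage{amssymb}

\DeclareMathOperator{\Curr}{Cur}
\DeclareMathOperator{\Cend}{Cend}
\DeclareMathOperator{\Kernel}{Ker}
\DeclareMathOperator{\Rad}{Rad}
\newcommand\id{\mathrm{id}}
\newcommand\oo[1]{\mathbin{\circ_{#1}}}
\newcommand\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[The Wedderburn principal theorem in conformal algebras]
{A short proof of the Wedderburn principal theorem in conformal algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of P.~Kolesnikov's theorem that an associative conformal
algebra $C$ with a finite faithful representation splits over its radical
whenever the semisimple quotient is unital. The classical Wedderburn theorem
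for the ordinary algebra $C/DC$ reduces the problem to matrices of size one.
That case follows from two applications of one lemma of linear algebra.
\end{abstract}

\maketitle

\section{Introduction}

By Wedderburn's principal theorem, a finite-dimensional associative algebra
over an algebraically closed field is the direct sum of its radical and a
semisimple subalgebra. The reason is a lifting property that holds in any
associative algebra: matrix units can be lifted modulo a nilpotent ideal.

Conformal algebras \cite{K1} are modules over $\Bbbk[D]$ that carry a sequence
of products $\oo{n}$, $n\ge 0$. Here the role of a full matrix algebra passes
to the algebra $\Cend V$ of conformal endomorphisms of a finitely generated
$\Bbbk[D]$-module~$V$. Every subalgebra $C$ of $\Cend V$ has a largest nilpotent
ideal $R$, and the possible quotients $C/R$ are known \cite{Ko1}.
Zel'manov \cite{Z2} proved that the radical splits off in every finite
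associative conformal algebra. Kolesnikov \cite{Ko2} proved the same for
$C\subseteq\Cend V$ when $C/R$ is unital, and showed by an example that
unitality cannot be dropped.

The proof in \cite{Ko2} successively lifts conformal idempotents, orthogonal
families of them, conformal matrix units, and one more generator of $\Cend_n$.
The matrix units come from a limit argument in a topological algebra of
operators on~$V$. A second proof goes through Dolguntseva's theorems
\cite{Do1,Do2} that the second Hochschild cohomology of $\Curr_n$ and $\Cend_n$
vanishes for all bimodules. Kolesnikov and Kozlov \cite{KK} built on those
theorems to find all the semisimple quotients that always split off.
The computation of the higher cohomology of $\Cend_n$ in \cite{AK} also refers
to \cite{Do2} for degree two.

This note gives a direct proof of Kolesnikov's theorem
(Theorem~\ref{thm-main}), based on two observations. First, matrix units need
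not be lifted to~$C$. It is enough to lift them to the \emph{ordinary} algebra
$C/DC$, which acts on $C$ from both sides. This disposes of all matrix sizes
and all direct summands in one formula. Second, for matrices of size one, the
kernel of a single right multiplication is an ordinary algebra with a
derivation~$\partial$. Its identity element is automatically a conformal
idempotent, and the remaining generator is a solution of $\partial x=1$.
No topology, cocycle computation or presentation of $\Cend_n$ is needed.

Apart from the basic identities of conformal algebras, we quote two results:
the classical lifting of matrix units, and the classification of semisimple
algebras from \cite{Ko1}. Both earlier proofs use that classification too, and
it serves only to identify $C/R$. The statements below are known; the
contribution is the proof. Several of its ingredients have precedents. Corner
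subalgebras are used in \cite{Z2,Ko2}, and the action of $C/DC$ is part of the
standard action of the coefficient algebra \cite{BKV}. The passage to a
differential algebra follows Retakh's description of unital conformal algebras
\cite{Re1}, except that we do not have a conformal idempotent to start from.
At the end we give a short verification of the counterexample of \cite{Ko2}.

In what follows, the field $\Bbbk$ is algebraically closed of characteristic
zero, $H=\Bbbk[D]$, and all algebras, ordinary or conformal, are associative.

\section{Preliminaries on conformal algebras}

\subsection{Conformal algebras and their representations}

A \emph{conformal algebra} \cite{K1,K2} is an $H$-module $C$ with a bilinear map
\[
C\times C\to C[\lambda],\qquad
a\oo{\lambda}b=\sum_{n\ge0}\frac{\lambda^n}{n!}\,a\oo{n}b,
\]
such that
\begin{gather}
Da\oo{\lambda}b=-\lambda\,(a\oo{\lambda}b),\qquad
a\oo{\lambda}Db=(D+\lambda)(a\oo{\lambda}b), \label{eq-sesq}\\
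a\oo{\lambda}(b\oo{\mu}c)=(a\oo{\lambda}b)\oo{\lambda+\mu}c. \label{eq-ass}
\end{gather}
A Greek subscript always denotes the polynomial, and an integer subscript one
of its coefficients. Put
$\{a\oo{\lambda}b\}=a\oo{-D-\lambda}b=\sum_n\frac{\lambda^n}{n!}\{a\oo{n}b\}$.
Substitution in the axioms gives the standard identities \cite{K2}
\begin{gather}
\{Da\oo{\lambda}b\}=(D+\lambda)\{a\oo{\lambda}b\},\qquad
\{a\oo{\lambda}Db\}=-\lambda\{a\oo{\lambda}b\}, \label{eq-sesq-r}\\
a\oo{\lambda}\{b\oo{\mu}c\}=\{(a\oo{\lambda}b)\oo{\mu}c\}, \label{eq-lr}\\
\{a\oo{\lambda}b\}\oo{\mu}c=a\oo{\mu-\lambda}(b\oo{\lambda}c), \label{eq-mid}\\
\{\{a\oo{\lambda}b\}\oo{\mu}c\}=\{a\oo{\lambda+\mu}(b\oo{\lambda}c)\}.
\label{eq-rr}
\end{gather}

For an ideal $I$, let $I^k$ be the ideal spanned by all products of $k$ elements
of~$I$. We call $I$ \emph{nilpotent} if some $I^k$ is zero, and $C$
\emph{semisimple} if it has no non-zero nilpotent ideals. An element $e$ is an
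\emph{idempotent} if $e\oo{\lambda}e=e$, and a \emph{unit} if, in addition,
$e\oo{0}a=a$ for all $a\in C$.

A \emph{$C$-module} is an $H$-module $V$ with a bilinear map
$C\times V\to V[\lambda]$ satisfying \eqref{eq-sesq} and \eqref{eq-ass}.
It is \emph{finite} if it is finitely generated over $H$, and \emph{faithful} if
only $0$ acts as zero. Having a finite faithful module $V$ is the same as being
a conformal subalgebra of $\Cend V$.

The algebra $\Cend_n$ is the $H$-module $M_n(\Bbbk[D,v])$ with the product
\begin{equation}\label{eq-cend}
a(D,v)\oo{\lambda}b(D,v)=a(-\lambda,v)\,b(D+\lambda,v+\lambda).
\end{equation}
In particular, $f\oo{k}g=f\,\partial_v^k g$ for $f,g\in\Bbbk[v]$. It has the
subalgebras $\Curr_n=M_n(\Bbbk[D])$ and $\Cend_{n,Q}=\Cend_n Q(v-D)$, where
$Q\in M_n(\Bbbk[v])$.

\begin{theorem}[\cite{Ko1}]\label{thm-class}
A conformal algebra $C$ with a finite faithful module has a largest nilpotent
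ideal $\Rad(C)$. If $\Rad(C)=0$, then $C$ is isomorphic to a finite direct sum
of algebras of the form $\Curr_n$ and $\Cend_{n,Q}$, $\det Q\ne0$.
\end{theorem}

The following consequence is noted in \cite{Ko2}. We include its proof.

\begin{proposition}\label{prop-quot}
Let $C$ have a finite faithful module $V$, and let $R=\Rad(C)$. If $C/R$ has a
unit, then $C/R$ is isomorphic to a finite direct sum of algebras of the form
$\Curr_n$ and $\Cend_n$.
\end{proposition}

\begin{proof}
Put $V_0=V$ and $V_{k+1}=\sum_n R\oo{n}V_k$. These are finite $C$-submodules,
and $V_m=0$ for some $m$. The annihilator $J$ of $\bigoplus_{k<m}V_k/V_{k+1}$ is
an ideal containing~$R$. Since $J^m$ annihilates $V$, we have $J^m=0$, so $J=R$.
Thus the semisimple algebra $C/R$ has a finite faithful module, and
Theorem~\ref{thm-class} applies to it.

Each summand of $C/R$ has a unit. If $e=a(D,v)Q(v-D)$ is a unit of
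$\Cend_{n,Q}$, then $e\oo{0}Q(v-D)=Q(v-D)$ gives $a(0,v)Q(v)=1$, because
$\det Q\ne0$. So $Q$ is invertible and $\Cend_{n,Q}=\Cend_n$.
\end{proof}

\subsection{The action of the ordinary algebra $C/DC$}

By \eqref{eq-sesq} and \eqref{eq-ass}, the product $\oo{0}$ is associative and
has $DC$ as an ideal. So $B=C/DC$ is an ordinary algebra. Write $[c]$ for the
class of $c\in C$ in $B$. For $\alpha=[c]$ and $a\in C$, put
\[
\alpha a=c\oo{0}a,\qquad a\alpha=\{a\oo{0}c\}.
\]
By \eqref{eq-sesq} and \eqref{eq-sesq-r}, these operations are well defined and
commute with $D$. Clearly $[\alpha a]=\alpha[a]$ and $[a\alpha]=[a]\alpha$.

\begin{lemma}\label{lem-bimod}
These operations make $C$ a $B$-bimodule, and
\begin{equation}\label{eq-bimod}
(\alpha a)\oo{\lambda}b=\alpha(a\oo{\lambda}b),\quad
(a\alpha)\oo{\lambda}b=a\oo{\lambda}(\alpha b),\quad
a\oo{\lambda}(b\alpha)=(a\oo{\lambda}b)\alpha .
\end{equation}
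\end{lemma}

\begin{proof}
The three bimodule axioms are \eqref{eq-ass}, \eqref{eq-lr} and \eqref{eq-rr} at
$\lambda=\mu=0$. The three formulas are \eqref{eq-ass} at $\lambda=0$,
\eqref{eq-mid} at $\lambda=0$, and \eqref{eq-lr} at $\mu=0$.
\end{proof}

We shall apply the classical theorem to $B$ in the following form.

\begin{theorem}[Wedderburn; see \cite{H45}]\label{thm-wedd}
Let $p\colon B\to B'$ be a surjective homomorphism of ordinary algebras whose
kernel has zero square. If a subalgebra $F\subseteq B'$ is a finite direct sum
of full matrix algebras over $\Bbbk$, then there is a homomorphism
$\sigma\colon F\to B$ with $p\sigma=\id_F$.
\end{theorem}

\section{Radical splitting problem}

By a \emph{section} of a homomorphism $\pi\colon C\to S$ of conformal algebras
we mean a homomorphism $\varphi\colon S\to C$ with $\pi\varphi=\id_S$.

\subsection{Lifting of $\Curr_1$ and $\Cend_1$}

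We start with a familiar property of the Heisenberg relation.

\begin{lemma}\label{lem-heis}
Let $d,t$ be linear operators on a vector space $M$ such that $dt-td=\id$ and
$d$ is locally nilpotent. Then $dM=M$ and $M=\Kernel d\oplus tM$.
\end{lemma}

\begin{proof}
We have $d^k(dt-(k+1)\id)=td^{k+1}$ for $k\ge 0$. Hence $dt$ preserves the
filtration of $M$ by the subspaces $\Kernel d^k$, and acts on
$\Kernel d^{k+1}/\Kernel d^k$ as the non-zero scalar $k+1$. So $dt$ is
bijective, and $d$ maps $tM$ bijectively onto~$M$.
\end{proof}

\begin{proposition}\label{prop-one}
Let $T$ be $\Curr_1$ or $\Cend_1$, and let $\pi\colon C\to T$ be a surjective
homomorphism whose kernel $I$ has zero square. Suppose that some $e\in C$
satisfies
\[
\pi(e)=1,\qquad e\oo{0}a=\{a\oo{0}e\}=a\quad\text{for all } a\in C.
\]
Then $\pi$ has a section.
\end{proposition}

\begin{proof}
\emph{Step 1: a complement to $DC$.}
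Let $r(a)=\{a\oo{1}e\}$. Then $rD-Dr=\id$ by \eqref{eq-sesq-r}. We claim that
$r$ is locally nilpotent. In $T$ we have $\{f\oo{\lambda}1\}=f(D+\lambda,v)$, so
$\pi r=\partial_D\pi$. Hence each element of $C$ is sent into $I$ by some power
of~$r$. For $m\in I$, identity \eqref{eq-rr} gives
\[
\{\{m\oo{\lambda}e\}\oo{\mu}e\}
=\{m\oo{\lambda+\mu}(e\oo{\lambda}e)\}=\{m\oo{\lambda+\mu}e\},
\]
because $e\oo{\lambda}e-e\in I[\lambda]$ and $I^2=0$. Comparing coefficients of
$\lambda^n\mu$, we get $r\{m\oo{n}e\}=\{m\oo{n+1}e\}$. So
$r^n(m)=\{m\oo{n}e\}$, which is zero for large~$n$. This proves the claim, and
Lemma~\ref{lem-heis} yields
\[
C=A\oplus DC,\qquad A=\Kernel r.
\]

\emph{Step 2: the products on $A$.}
By \eqref{eq-lr}, $r(a\oo{n}b)=a\oo{n}r(b)$, so $A$ is closed under all the
products $\oo{n}$. In particular, $A$ is an ordinary algebra with product
$ab=a\oo{0}b$, and it maps isomorphically onto $C/DC$. The class $[e]$ is the
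identity of $C/DC$, so $A$ has an identity $u\in e+DC$.

Define $\partial\colon A\to A$ by $\partial a=u\oo{1}a$. For $a,b\in A$,
associativity \eqref{eq-ass} gives
\begin{equation}\label{eq-der}
a\oo{n}b=(au)\oo{n}b=a\,(u\oo{n}b),\qquad
\partial(a\oo{n}b)=(\partial a)\oo{n}b+a\oo{n+1}b .
\end{equation}
The second formula at $n=0$, together with the first at $n=1$, says that
$\partial$ is a derivation. Hence $\partial u=0$. Now the second formula at
$a=u$ gives $u\oo{n}b=\partial^n b$ by induction. Therefore $\partial$ is
locally nilpotent, and
\begin{equation}\label{eq-diff}
a\oo{n}b=a\,\partial^n b,\qquad a,b\in A.
\end{equation}

\emph{Step 3: the section.}
Write $T=H\otimes P$, where $P=\Bbbk$ or $P=\Bbbk[v]$. We have
$\pi(A)\subseteq\Kernel\partial_D=P$ and $T=\pi(A)+DT$. So $\pi$ maps the
ordinary algebra $A$ onto $P$, with $\pi(u)=1$ and
$\pi(\partial a)=\partial_v\pi(a)$. It suffices to find a homomorphism
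$\varphi\colon P\to A$ with $\pi\varphi=\id$ and
$\partial\varphi=\varphi\partial_v$. Indeed, by \eqref{eq-diff} and
\eqref{eq-sesq}, its $H$-linear extension to $T$ is then a section of~$\pi$.

If $P=\Bbbk$, put $\varphi(1)=u$. If $P=\Bbbk[v]$, choose $x_0\in A$ with
$\pi(x_0)=v$. Then $\partial x_0=u+m_0$, where $m_0$ lies in the
$\partial$-invariant ideal $N=A\cap I$ of~$A$. Since $N^2=0$,
\[
\partial(x_0m)-x_0\,\partial m=(u+m_0)m=m\qquad\text{for } m\in N.
\]
Apply Lemma~\ref{lem-heis} to $\partial$ and left multiplication by $x_0$
on~$N$. It gives $m_1\in N$ with $\partial m_1=m_0$. Then $x=x_0-m_1$ satisfies
$\pi(x)=v$ and $\partial x=u$. Put $\varphi(1)=u$ and $\varphi(v^k)=x^k$ for
$k\ge1$.
\end{proof}

\subsection{Unital case: the splitting theorem}

\begin{proposition}\label{prop-split}
Let $S$ be a finite direct sum of algebras of the form $\Curr_n$ and $\Cend_n$.
Then every surjective homomorphism $\pi\colon C\to S$ with a nilpotent kernel
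$I$ has a section.
\end{proposition}

\begin{proof}
We may assume $I^2=0$. Indeed, if $I^{k+1}=0$ with $k\ge2$, then $C/I^k\to S$
has a section by induction on~$k$. The preimage in $C$ of the image of that
section is an extension of $S$ by $I^k$, and $I^k$ has zero square.

Write $S=\bigoplus_s M_{n_s}(T_s)$, where each $T_s$ is $\Curr_1$ or $\Cend_1$,
and let $E^s_{ij}\in S$ be the constant matrix units. By \eqref{eq-cend}, their
classes in $S/DS$ act on $S$ from both sides by ordinary matrix multiplication.
The surjection $C/DC\to S/DS$ has kernel $(I+DC)/DC$, of zero square.
By Theorem~\ref{thm-wedd}, the classes $[E^s_{ij}]$ lift to elements
$\eps^s_{ij}\in C/DC$ with
\[
\eps^s_{ij}\,\eps^{s'}_{kl}=\delta_{ss'}\delta_{jk}\,\eps^s_{il}.
\]

Fix $s$ and put $\eps=\eps^s_{11}$. By Lemma~\ref{lem-bimod}, $C_s=\eps C\eps$
is a conformal subalgebra, and $\pi$ maps it onto $T_sE^s_{11}\simeq T_s$.
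Take $c\in C$ with $[c]=\eps$. Then $\pi(c)\in E^s_{11}+DS$, so after changing
$c$ by an element of $DC$ we may assume $\pi(c)=E^s_{11}$. The element
$e=\eps c\eps\in C_s$ also has $[e]=\eps$ and $\pi(e)=E^s_{11}$. Hence it
satisfies the hypothesis of Proposition~\ref{prop-one} for $C_s$. We obtain a
homomorphism $\varphi_s\colon T_s\to C_s$ with $\pi\varphi_s(f)=fE^s_{11}$.

Define an $H$-linear map $\varphi\colon S\to C$ by
\[
\varphi(fE^s_{ij})=\eps^s_{i1}\,\varphi_s(f)\,\eps^s_{1j},\qquad f\in T_s.
\]
Then $\pi\varphi=\id_S$, and by \eqref{eq-bimod}
\begin{align*}
\varphi(fE^s_{ij})\oo{\lambda}\varphi(gE^{s'}_{kl})
&=\eps^s_{i1}\Big(\varphi_s(f)\oo{\lambda}
  \big(\eps^s_{1j}\eps^{s'}_{k1}\,\varphi_{s'}(g)\big)\Big)\eps^{s'}_{1l}\\
&=\delta_{ss'}\delta_{jk}\,\varphi\big((f\oo{\lambda}g)E^s_{il}\big).
\end{align*}
So $\varphi$ is a homomorphism.
\end{proof}

\begin{theorem}[Kolesnikov \cite{Ko2}]\label{thm-main}
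Let $V$ be a finitely generated $H$-module, $C\subseteq\Cend V$ a conformal
subalgebra, and $R=\Rad(C)$. If $C/R$ has a unit, then $C=S\oplus R$ for some
semisimple conformal subalgebra $S$ of~$C$.
\end{theorem}

\begin{proof}
By Propositions \ref{prop-quot} and \ref{prop-split}, the projection
$C\to C/R$ has a section. Take $S$ to be its image.
\end{proof}

\begin{remark}
Proposition~\ref{prop-split} does not use a representation of $C$. Applied to
extensions by a bimodule, which are classified by second cohomology
\cite{BKV,Do1}, it also reproves the vanishing theorem of \cite{Do2}.
\end{remark}

\subsection{General case: Kolesnikov's counterexample}

The following algebra from \cite{Ko2} shows that Theorem~\ref{thm-main} needs
the unit. The contradiction is the one found there, but it can be reached
without describing the possible complements.

Put $w=v-D$ and $y=v+\lambda$. In the variables $v,w$, the product
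\eqref{eq-cend} reads $a\oo{\lambda}b=a(v,y)\,b(y,w)$. Let $C\subset\Cend_2$
consist of the matrices
\[
m(f,g)=\begin{pmatrix} v^2f & v^2f+v^2w^2g\\ 0 & w^2f\end{pmatrix},
\qquad f,g\in\Bbbk[v,w].
\]
Matrix multiplication gives
\begin{equation}\label{eq-ex}
m(f_1,g_1)\oo{\lambda}m(f_2,g_2)
=m\big(y^2f_1f_2,\ f_1f_2+y^2(f_1g_2+g_1f_2)\big),
\end{equation}
where, on the right, $f_1,g_1$ are evaluated at $(v,y)$ and $f_2,g_2$ at
$(y,w)$. So $C$ is a subalgebra, and the matrices $m(0,g)$ form an ideal $R$ of
zero square. The lower right entry identifies $C/R$ with $\Cend_{1,v^2}$, where
the $\lambda$-product of non-zero elements is non-zero. Hence $R=\Rad(C)$.

Suppose $C=S\oplus R$ for a subalgebra $S$. Then $S$ consists of the matrices
$m(f,\psi(f))$ for a linear operator $\psi$ on $\Bbbk[v,w]$. Extend $\psi$
to $\Bbbk[v,w,\lambda]$ by $\Bbbk[\lambda]$-linearity, so that it commutes with
$\partial_\lambda$. Formula \eqref{eq-ex} with $f_1=1$ and $f_2=1$ or $f_2=v$
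gives
\[
\psi(y^2)\equiv 1,\qquad \psi(y^3)\equiv y \pmod{y^2}.
\]
Differentiating the second congruence in $\lambda$, we get
$3\psi(y^2)\equiv1\pmod y$. This contradicts the first congruence, so no
such $S$ exists.

\end{document}
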